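# Entanglement growth in the random XXZ chain in the limit of infinite randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Néel quench of the interacting random-bond XXZ chain in the limit where the dynamical renormalization group (RG) of Vosk and Altman is meant to be exact. The couplings have logarithmic width $1/a$, and $a\to0$ at fixed $\gamma=a\ln t$. Starting from the microscopic Hamiltonian, we prove that the entanglement entropy is of exact order $\gamma^2$ at large $\gamma$, even when the interaction vanishes in the limit. This replaces the predicted law $\gamma^{2/\phi}$, where $\phi$ is the golden ratio. A block of $\ell$ spins saturates to half its thermal entropy at $\gamma\sim\sqrt\ell$. The number variance grows as $\frac1{12}\ln\gamma$, twice as fast as predicted. These effects come from the dependence of each slow frequency on the states of the fast pairs that it encloses.

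---

How fast does entanglement spread in a system that is only marginally localized? Deep in a many-body localized phase the entropy grows as $\ln t$, as seen numerically [1] and explained by dephasing between conserved spins [2]. Such phases have been constructed rigorously in chains with random fields, assuming limited level attraction or very broadly distributed weak links [3,4]. These constructions do not reach infinite randomness critical points, for which two answers have been proposed. Vosk and Altman found $S\sim\ln^{2/\phi}t$ with $2/\phi\approx1.24$, first for the zero-field XXZ chain [5] and then for the critical Ising chain [6]. Simulations of the latter gave an effective exponent $1.36$ and were read as supporting this law [7]. On the other hand, the relation $\ln t\sim\sqrt L$ has been used to suggest $\ln^2t$ [8]. To our knowledge, neither law has been derived from a microscopic Hamiltonian with controlled errors.

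In this paper we decide between them in the limit of infinite randomness. We take the model and the Néel initial state of Ref. [5]:

$$H=\sum_iJ_i\Big[\tfrac12(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+)+\Delta_iS_i^zS_{i+1}^z\Big],\qquad J_i=\epsilon^{\zeta_i},\quad\epsilon=e^{-1/a}.\tag{1}$$

The $\zeta_i>0$ are i.i.d., with a density, finite variance and unbounded support. Signs of the $J_i$ can be gauged into the $\Delta_i$. The anisotropies are i.i.d., independent of the $\zeta_i$, and of one of two kinds:

- **(F) Fixed.** $\Delta_i$ has a density on $(-1,1)$ that does not depend on $a$. We then set $\beta_i=0$.
- **(W) Weak.** $\Delta_i=\pm\epsilon^{\beta_i}$, where $\beta_i>0$ has a density.

Put $T=e^{\gamma/a}=\epsilon^{-\gamma}$. An overline denotes the average over $T\le t\le2T$, and $\mathbb E$ the disorder average. We take the chain infinite, then let $a\to0$, and only then take $\gamma$ large. For a given sample, $S^-$ and $S^+$ are the lower and upper limits of $\overline S$ as $a\to0$. Entropies are in bits.

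Ref. [5] treats case (W) with exponentially distributed $\zeta$ and $\beta$, of means $1$ and $w$. In our variables its result is

$$S\approx\tfrac12(1+\gamma_1)^2,\qquad\gamma=3\gamma_1+w(1+\gamma_1)^\phi+2+a\ln2.\tag{2}$$

This has a finite limit as $a\to0$, which grows as $\gamma^{2/\phi}$. We prove instead that, for every large $\gamma$ and all sufficiently small $a$,

$$c\,\gamma^2\le\mathbb E\,\overline S\le C\gamma^2.\tag{3}$$

The constants $c,C>0$ depend only on the law of $\zeta$.

*RG scheme –* The idea is as follows. A decimated pair leaves behind a conserved label $\sigma=\pm1$, and it multiplies the exchange between its neighbors by $(1-\sigma\Delta)^{-1}$. Ref. [5] drops this factor because the anisotropy flows to zero. But a factor acquired early in the flow is never lost. A pair of length $\gamma^2$ therefore oscillates at a frequency that depends on order $\gamma^2$ labels, and it entangles all of them. To prove this we need control of every order of perturbation theory.

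We start with the geometry of the strong disorder RG [9,10]. Initially all sites are *active*. A *bond* $b$ is the interval between consecutive active sites, and it has a height $h_b$, initially $\zeta_i$. Take the bond $S$ of smallest height. Its two ends become a *pair* and cease to be active. The bond merges with its neighbors $L,R$ into one bond of height $h_L+h_R-h_S$. At the end of a finite chain the single neighbor is simply removed. Stop when all heights exceed $\gamma$, and call the remaining active sites *survivors*.

We identify each pair $p$ with the bond it was when decimated. Pairs are nested or disjoint, join sites of opposite parity, and enclose no survivor. A bond containing a link with $\zeta_i>\gamma$ is never decimated, so the rule is well defined on the infinite chain.

Define a walk by $V_{x+1}-V_x=(-1)^x\zeta_x$. Heights are differences of $V$, so $\epsilon^{h_b}$ is a monomial containing every coupling in $b$ with exponent $\pm1$. By induction over the steps, along a bond present at scale $\Gamma$ the walk stays between its end values and never moves against the direction of the bond by more than $\Gamma$. The active sites are thus exactly the $\Gamma$-extrema of $V$ [11]. Here $x$ is a $\Gamma$-minimum if, on both sides of $x$, the walk rises by more than $\Gamma$ before it falls below $V_x$. Maxima are defined likewise.

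Each pair has states $|\sigma\rangle=(|{\uparrow\downarrow}\rangle+\sigma|{\downarrow\uparrow}\rangle)/\sqrt2$. Each bond carries two numbers, initially $j=1$ and $D=\Delta_i$, which merge according to

$$\tilde j=\frac{j_Lj_R}{j_S(1-\sigma_SD_S)},\qquad\tilde D=\tfrac12(D_S-\sigma_S)D_LD_R.\tag{4}$$

These are the known second-order rules [5,10,12]. They preserve $j>0$ and $|D|<1$.

To solve them, give the original bond $i$ the set $\Lambda=\{i\}$ and no children. A merged bond has the set $\Lambda_L\cup\Lambda_R$, and its children are $S$ and the children of $L$ and $R$. The sets $\Lambda_p$ of different pairs are disjoint. With $\Delta^\Lambda=\prod_{i\in\Lambda}\Delta_i$ we obtain

$$j_b=\prod_{p\text{ inside }b}(1-\sigma_pD_p)^{\pm1},\qquad D_b=\Delta^{\Lambda_b}\prod_{p\text{ child of }b}\frac{D_p-\sigma_p}{2}.\tag{5}$$

We call $m\cdot\zeta$ the *order* of the monomial $J^m=\prod_iJ_i^{m_i}$. Almost surely, distinct monomials have distinct orders and no height equals $\gamma$. We assume this from now on.

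**Lemma 1.** *On a finite chain there is a finite sum $E(\sigma)=\sum_mc_m(\sigma,\Delta)J^m$, with coefficients real analytic for $|\Delta_i|<1$, such that as $a\to0$*

$$e^{-itH}|\text{Néel}\rangle=e^{-itE(\sigma)}|\text{Néel}\rangle+o(1).\tag{6}$$

*The error is uniform for $t\le2T$ and for $\Delta$ in compact sets. Moreover:*

1. *$E$ is a sum of functions, each depending only on the pairs in an interval that contains at most one survivor.*
2. *For each pair $r$, the coefficient of $\epsilon^{h_r}$ in $E$ is $j_r(2\sigma_r-D_r)/4$. No coefficient of lower order depends on $\sigma_r$.*

*Proof.* Fix $M$ larger than $\gamma$ and than every height that occurs. We discard terms of order above $M$ whenever they appear. A *term* is a monomial times a real symmetric operator on the active spins, depending on the labels and, analytically, on $\Delta$.

We show that after the decimation at height $\Gamma$ (initially $\Gamma=0$) the effective Hamiltonian is a finite sum of terms with three properties.

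(a) Each term is invariant under rotations about $z$ and under flipping all active spins. It carries an interval $I$, its *hull*. The hull contains the spins on which the term acts, the pairs on whose labels it depends, and the couplings in its monomial.

(b) If $I$ contains a bond, the order is at least $\Gamma+\sum_{b\subset I}(h_b-\Gamma)$.

(c) Each bond $b=[u,v]$ has a *leading term* with hull $b$,
$$\epsilon^{h_b}j_b\big[\tfrac12(S_u^+S_v^-+S_u^-S_v^+)+D_bS_u^zS_v^z\big].$$
Every other term whose hull contains $b$ has order greater than $h_b$.

These hold initially. A term whose hull contains no bond acts on at most one spin, so by the symmetry in (a) it is a function of the labels alone. It commutes with everything and never changes again.

Now raise $\Gamma$ to the smallest height $h_S$. Define the *excess* of a term as its order minus $\Gamma$. For a term whose hull contains a bond,

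$$\text{excess}\ \ge\ \sum_{b\subset I}(h_b-\Gamma),\quad\text{with equality only for leading terms.}\tag{7}$$

For one bond this is (c). For $n\ge2$ bonds it follows from (b), since the old bound exceeds the new one by $n-1$ times the increase of $\Gamma$.

Let $H_0$ be the leading term of $S$, and put $\Omega=\epsilon^{h_S}j_S$. All other terms in (7) have positive excess. The eigenvalues $e_\alpha$ of $H_0$ are $\Omega(2\sigma-D_S)/4$ on $|\sigma\rangle$ and $\Omega D_S/4$ on the two aligned states. Their differences are nonzero analytic multiples of $\epsilon^\Gamma$. The three spectral projections $P_\alpha$ respect both symmetries in (a).

Perform a Schrieffer–Wolff rotation [13] $e^G$, where $G$ is the sum over terms $X\ne H_0$ of

$$G_X=\sum_{\alpha\ne\alpha'}\frac{P_\alpha XP_{\alpha'}}{e_\alpha-e_{\alpha'}}.$$

The order of $G_X$ is the excess of $X$, so $e^G=1+o(1)$. The commutator $[G_X,H_0]$ cancels the off-diagonal part of $X$. The remaining off-diagonal terms have a higher excess, by at least the smallest positive excess present. After finitely many rotations their order exceeds $M$. We then restrict to the blocks $|\sigma_S=\pm1\rangle$. Whenever a term acts on a spin of $S$, we extend its hull to include $S$.

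Each resulting term is built from one or more old terms other than $H_0$, its *constituents*. Its excess is the sum of their excesses. Its hull is the union of their hulls, possibly together with $S$. A commutator vanishes unless its two factors share an active spin. Hence every old bond in the new hull, other than $S$, lies in the hull of some constituent.

Summing (7) over the constituents now proves (b), because the merged bond has $h-\Gamma=(h_L-\Gamma)+(h_R-\Gamma)$. Property (a) is preserved by each operation. For an unmerged bond (c) persists, since any additional constituent adds positive excess.

For the merged bond, equality in (b) requires exactly two constituents, the leading terms of $L$ and $R$. It remains to compute their second-order cross term. On the two sites $l,l'$ of $S$,

$$S_l^+|\sigma\rangle=\sigma S_{l'}^+|\sigma\rangle=\tfrac{\sigma}{\sqrt2}|{\uparrow\uparrow}\rangle,\qquad S_l^z|\sigma\rangle=-S_{l'}^z|\sigma\rangle=\tfrac12|{-\sigma}\rangle,$$

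and the lowering operators follow by spin flip. The energy denominators are $\Omega(\sigma-D_S)/2$ and $\sigma\Omega$. On the ends $u,v$ of the merged bond, the cross term is therefore

$$\frac{\epsilon^{h_L+h_R}j_Lj_R}{\Omega}\left[\frac{S_u^+S_v^-+S_u^-S_v^+}{2(1-\sigma D_S)}-\frac{\sigma D_LD_R}{2}S_u^zS_v^z\right].$$

This is (c) with the rules (4), which completes the induction.

When the RG stops, every term whose hull contains a bond is $o(1/T)$. Let $E$ be the sum of the other terms, so that statement 1 holds. The rotations combine into an isometry $U$, defined on the states in which all pairs are antiparallel. It satisfies $U=1+o(1)$ and $HU-UE=o(1/T)$. The Néel state lies in this subspace, and (6) follows.

Finally, a term of order exactly $h_r$ has a monomial containing every coupling in $r$, so its hull contains $r$. By (c), the only such term just before $r$ is decimated is its leading term. All terms generated then or later have order above $h_r$. Dependence on $\sigma_r$ arises only from terms whose order is at least $h_r$. This proves statement 2. ∎

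The lemma also applies to the infinite chain. Remove the nearest links with $\zeta_i>\gamma$ on both sides of the cut or block under study, leaving a finite segment $\Sigma$. This changes the state by $O(T\epsilon^{\zeta_i})=o(1)$. The rate at which a link generates entanglement is at most a constant times its norm, whatever the sizes of the two sides [14]. The same is true of the spin current. So the outer parts contribute $o(1)$ to the entropy and to the number variance, uniformly in the length of the chain. These two quantities are $O(|\Sigma|^2)$, which has finite mean, so Fatou's lemma applies to them in both directions as $a\to0$.

We will need to know that certain combinations of energies do not cancel.

**Lemma 2.** *Let $F$ be an integer linear combination of the $E(\sigma)$. Suppose that the Taylor coefficient of $\epsilon^{h_r}\Delta^\Lambda$ in $F$ is nonzero and that $h_r+\sum_{i\in\Lambda}\beta_i<\gamma$. Then almost surely $T|F|\to\infty$, and so $\overline{e^{itF}}\to0$.*

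*Proof.* In case (F), the coefficient of $\epsilon^{h_r}$ is a nonzero analytic function of $\Delta$, so it is almost surely nonzero. Distinct monomials have distinct orders, and hence $|F|\ge\text{const}\cdot\epsilon^{h_r}$ for small $\epsilon$.

In case (W), expand the coefficients in $\Delta$. The $\zeta_i$ and $\beta_i$ are almost surely rationally independent, so the monomials $J^m\Delta^n$ have distinct orders. Finitely many have order below $\gamma$, and at least one of these is present. The lowest one present dominates. ∎

The relevant coefficients follow from (5). Let $p,q$ be disjoint pairs inside a pair $r$, and set $\Delta_i=0$ outside $\Lambda_p\cup\Lambda_q$. Then $D$ vanishes on all other pairs, and the coefficient of $\epsilon^{h_r}$ becomes

$$\tfrac12\sigma_r(1-\sigma_pD_p)^{\pm1}(1-\sigma_qD_q)^{\pm1}.$$

Here $\sigma_pD_p$ is a nonzero constant times $\hat\sigma_p\Delta^{\Lambda_p}$, where $\hat\sigma_p$ is the product of $\sigma_p$ and the labels of its children. The same holds for $q$, and one may also use $p$ alone. Up to nonzero constants independent of $\sigma$, the Taylor coefficients of $E(\sigma)$ are thus

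$$\epsilon^{h_r}:\ \sigma_r,\qquad\quad\epsilon^{h_r}\Delta^{\Lambda_p}:\ \sigma_r\hat\sigma_p,\qquad\quad\epsilon^{h_r}\Delta^{\Lambda_p}\Delta^{\Lambda_q}:\ \sigma_r\hat\sigma_p\hat\sigma_q.\tag{8}$$

We write $B_p=\sum_{i\in\Lambda_p}\beta_i$.

*Results –* We begin with the staggered moment $m_s$, normalized to one initially, and the variance $\delta N^2$ of the particle number in the half chain $(-\infty,0]$.

**Theorem 1.** *Let $\zeta$ be exponential with mean one. As $a\to0$, $\mathbb E\,\overline{m_s}\to(1+\gamma)^{-2}$. The upper and lower limits of $\mathbb E\,\overline{\delta N^2}$ are both $\frac1{12}\ln\gamma+O(1)$ at large $\gamma$.*

The first statement confirms Ref. [5]. The second doubles the coefficient $1/24$, which was predicted there for all interaction strengths.

*Proof.* For this law the decimation rule is exactly solvable [10,11]. At scale $\Gamma$, with $u=1+\Gamma$, the bonds are independent and have density $u^{-2}$. The variable $z=h-\Gamma$ is exponential with mean $u$, so pairs form at a rate $u^{-3}$ per site. The mean length of a bond is $\alpha(u)+\alpha'(u)z$, where $\alpha''=2\alpha/u^2$, $\alpha(1)=1$ and $\alpha'(1)=0$. Thus $\alpha=(u^2+2/u)/3$. The number $n_\times$ of pairs crossing the cut has mean

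$$\mathbb E\,n_\times=\int_1^{1+\gamma}\frac{\alpha\,du}{u^3}=\tfrac13\ln(1+\gamma)+\tfrac29\big[1-(1+\gamma)^{-3}\big],\tag{9}$$

in agreement with Ref. [15].

Let $\tau_r=2S^z$ at the left end of $r$. This operator flips $\sigma_r$, and we write $\sigma^r$ for the flipped configuration. The Néel state gives equal weight to all $2^n$ label configurations in $\Sigma$. By (6), up to $o(1)$,

$$\langle\tau_r\rangle=\pm2^{-n}\sum_\sigma e^{it\omega_r(\sigma)},\qquad\omega_r(\sigma)=E(\sigma)-E(\sigma^r).$$

By Lemma 2 and the first entry of (8), this averages to zero. Survivors stay frozen, so $\mathbb E\,\overline{m_s}$ tends to their density.

The particle number is a constant plus $\frac12\sum_r\tau_r$, summed over crossing pairs. If $h_r<h_{r'}$, every frequency in $\langle\tau_r\tau_{r'}\rangle$ and in $\langle\tau_r\rangle\langle\tau_{r'}\rangle$ is dominated by its term $\epsilon^{h_r}$. These averages vanish, and

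$$\overline{\delta N^2}=\tfrac14\sum_r\Big(1-\overline{\langle\tau_r\rangle^2}\Big)+o(1).$$

Fix $k$ with $\mathbb P(\beta\le k)>0$. Call an original bond *good* if $\zeta_i<\zeta_{i\pm1}$ and $\beta_i\le k$. Its ends always pair with each other. Suppose that $r$ encloses $g_r$ good bonds and that $h_r<\gamma-k$. If $\sigma$ and $\sigma'$ differ on $r$ or on one of these bonds, Lemma 2 and (8) apply to $\omega_r(\sigma)-\omega_r(\sigma')$. Hence $\limsup\overline{\langle\tau_r\rangle^2}\le2^{-g_r}$.

The $s$-th crossing pair, counted from the inside, contains the sites $1-s,\dots,s$. Bonds three sites apart are good independently. So $\mathbb E\sum_r2^{-g_r}$ is bounded by a convergent geometric series. By (9), the mean number of crossing pairs with $h_r\ge\gamma-k$ is also bounded. The mean variance is therefore $\frac14\mathbb E\,n_\times+O(1)$. ∎

A free pair has $\overline{\langle\tau_r\rangle^2}=\frac12$. The interaction dephases the oscillation, and this is the origin of the factor of two.

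We turn to the main result, the entropy of the half chain.

**Theorem 2.** *For each $\eta>0$ there are $c_\eta,C_\eta>0$, depending only on $\eta$ and the law of $\zeta$, such that for all large $\gamma$*

$$\mathbb P\big(c_\eta\gamma^2\le S^-\le S^+\le C_\eta\gamma^2\big)\ge1-\eta.$$

*Furthermore, Eq. (3) holds.*

The proof rests on two bounds for an individual sample. Let $A$ be a half line or a block, and let $n_A$ count the pairs with exactly one end in $A$. Starting from each boundary of $A$, mark the sites of $A$ up to the second survivor. Let $d$ be the number of marked sites.

**Lemma 3.** *Almost surely $S_A^+\le d$. Let $X$ and $Y$ be sets of pairs inside a pair $r$, whose intervals are respectively contained in $A$ and disjoint from $A$. If $h_r+B_p+B_q<\gamma$ for all $p\in X$ and $q\in Y$, then*

$$S_A^-\ge\min(|X|,|Y|)-1-n_A.\tag{10}$$

*Proof.* By continuity of the entropy on the finite segment $\Sigma$, we may use the state on the right of (6). Statement 1 of Lemma 1 gives $E=E_1+E_2$, where $E_2$ acts inside $A$, and $E_1$ acts on the complement and the marked sites. The two parts commute and the initial state is a product. So the Schmidt rank is at most $2^d$.

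For the lower bound, remove from $A$ the $n_A$ ends of crossing pairs. By the Araki–Lieb inequality, the entropy of the rest is at most $S_A+n_A$. The state of the rest is a mixture over the labels of the crossing pairs. By concavity, its entropy is at least the mean entropy at fixed values of those labels.

Every other label can be measured within $A$ or within its complement. Such measurements do not increase the mean entanglement. It therefore suffices to treat, for each value of the labels outside $X\cup Y$, the state

$$2^{-(|X|+|Y|)/2}\sum_{x,y}e^{-itE(x,y)}|x\rangle|y\rangle,$$

where $x$ and $y$ are the labels in $X$ and $Y$, and local signs have been dropped. As for any dephasing dynamics [16], its purity is

$$\operatorname{tr}\rho_X^2=4^{-|X|-|Y|}\sum_{x,x',y,y'}e^{-itF},\qquad F=E(x,y)-E(x',y)-E(x,y')+E(x',y').$$

Suppose that $x\ne x'$ and $y\ne y'$. Let $p\in X$ be the earliest decimated pair on which $x$ and $x'$ differ. Its children have equal labels in the two configurations, so $\hat\sigma_p$ has opposite signs. Choose $q\in Y$ in the same way. By the last entry of (8), the coefficient of $\epsilon^{h_r}\Delta^{\Lambda_p}\Delta^{\Lambda_q}$ in $F$ is nonzero. By Lemma 2 this contribution averages to zero.

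Only the terms with $x=x'$ or $y=y'$ remain, so

$$\limsup\overline{\operatorname{tr}\rho_X^2}\le2^{-|X|}+2^{-|Y|}.$$

Now use $S\ge-\log_2\operatorname{tr}\rho_X^2$ and Jensen's inequality for the time average. ∎

*Proof of Theorem 2.* We need three facts about the walk. From here on, $o(1)$ refers to large lengths.

*Survivors are frequent.* An interval in which $V$ both rises and falls by more than $\gamma$ cannot lie within one bond, so it contains a survivor. By the central limit theorem, this happens in a window of $\lceil\gamma^2\rceil$ sites with probability bounded below at large $\gamma$. Disjoint windows are independent. Hence $d/\gamma^2$ has uniformly exponential tails, which proves both upper bounds.

*A long pair encloses the cut.* Interpolate $V$ linearly, with $V_0=0$. Let $f$ be the piecewise linear function through $(-2,3)$, $(-1,-1)$, $(1,1)$ and $(2,-3)$. Consider the event

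$$\big|V_x/\lambda-f(x/\lambda^2)\big|<\tfrac1{10}\quad\text{for all }|x|\le2\lambda^2.\tag{11}$$

Let $u$ minimize $V$ on $[-2\lambda^2,0]$, and let $v$ maximize it on $[0,2\lambda^2]$. On this event $|u|,v>0.8\lambda^2$ and $h=V_v-V_u<2.2\lambda$. Both sites are $\Gamma$-extrema precisely when $\Gamma<h$. They therefore form a pair $r$ of height $h$.

For Brownian motion, (11) has a positive probability independent of $\lambda$. So with positive probability it occurs for infinitely many $\lambda=2^{-n}$, and by Blumenthal's zero–one law this probability is one. Finitely many scales below $1/5$ thus suffice to reach any probability less than one. The events are open, so Donsker's theorem transfers this conclusion to the walk.

Consequently there is a $\kappa>0$ such that, for large $\gamma$ and with probability at least $1-\eta/3$, event (11) occurs for some $\lambda\in[\kappa\gamma,\gamma/5]$. There is then a pair $r$ with

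$$h_r<\gamma/2,\qquad r\supset[-0.8\kappa^2\gamma^2,\ 0.8\kappa^2\gamma^2].\tag{12}$$

*Most pairs are short.* The walk is unbounded above and below in both directions, so every site is eventually paired as $\gamma\to\infty$. Call a pair *$k$-short* if its length and $B_p$ are both at most $k$. The probability $\pi_k$ that a site belongs to such a pair tends to one as $k\to\infty$. By the ergodic theorem, these sites have density $\pi_k$ on each side of the cut.

Choose $C_\eta$ so that $d\le C_\eta\gamma^2$ with probability at least $1-\eta/3$. Then choose $k$ with $\pi_k>0.9$ and $(1-\pi_k)C_\eta<0.1\kappa^2$. Let $X$ and $Y$ be the $k$-short pairs inside $r$ that lie wholly to the left and wholly to the right of the cut.

For large $\gamma$ we have $h_r+2k<\gamma$. Outside a further event of vanishing probability, $|X|,|Y|\ge0.3\kappa^2\gamma^2$. Every crossing pair has a marked end, and at most $k$ crossing pairs are $k$-short. Hence

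$$n_A\le k+\big(1-\pi_k+o(1)\big)C_\eta\gamma^2.$$

Equation (10) gives $S^-\ge0.1\kappa^2\gamma^2$. Taking $\eta=\frac12$ and applying Fatou's lemma gives the lower bound in (3). ∎

It follows that no bound $\mathbb E\,\overline S\le K(1+a\ln T)^\nu$ with $\nu<2$ can hold uniformly in the disorder strength. In particular, the limit of (2) is incorrect for every $w$. Equation (2) assigns to a pair an entangling rate proportional to its own small anisotropy $D_r$. The coupling in (8) involves only the anisotropies of short pairs, which do not decrease as the flow proceeds.

Does the growth lead to thermalization? Ref. [5] argued that a block saturates at half its thermal entropy, at $\gamma\sim\ell^{\phi/2}$. The value is correct, but it is reached much earlier.

**Theorem 3.** *Let $A$ be a block of $\ell$ sites, and let $\ell,\gamma\to\infty$. In probability, $S_A^\pm/\ell\to\frac12$ if $\gamma^2/\ell\to\infty$, and $S_A^\pm/\ell\to0$ if $\gamma^2/\ell\to0$.*

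*Proof.* The second statement follows from $S_A^+\le d$, since $d$ is of order $\gamma^2$.

For the first, take $A=[1,\ell]$. By (12), with probability tending to one a pair of height below $\gamma/2$ encloses $[1,2\ell]$. Let $X$ and $Y$ be the $k$-short pairs in $A$ and in $[\ell+1,2\ell]$. Then

$$|X|,|Y|\ge\big(\pi_k-o(1)\big)\ell/2,\qquad n_A\le\big(1-\pi_k+o(1)\big)\ell.$$

Equation (10) gives the lower bound. In the state (6), each pair inside $A$ occupies two states and each survivor is frozen, so $S_A^+\le(\ell+n_A)/2$. Now let $k\to\infty$. ∎

The order of limits matters for all three theorems. They hold at nonzero $a$ once $a$ is small enough for the given $\gamma$, but we have not estimated how small, and we make no claim about $t\to\infty$ at fixed $a$. At fixed $a$ the Néel state has a small weight on aligned pairs. Vasseur *et al.* have argued that such pairs produce spin glass order at strong disorder [12], which could end the critical regime at later times.

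*Conclusion –* We have derived the dynamical RG of the interacting random XXZ chain, to all orders, in the limit of infinite randomness. Its predictions for the staggered moment and the saturation entropy are correct in that limit. Its predictions for the growth of entanglement and of number fluctuations are not, because the renormalized exchange remembers the labels of all pairs decimated within it. The entropy grows as $\ln^2t$, the number variance grows as $\frac1{12}\ln\ln t$, and a block saturates when $a\ln t\sim\sqrt\ell$. The sharp coefficient in (3), and the crossover out of this regime at fixed disorder, remain open.
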